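\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Cs}{\ensuremath{\mathrm{C}^*}}
\newcommand{\Csr}{\ensuremath{\mathrm{C}_r^*}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HC}{\mathcal{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
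\newcommand{\reg}{\mathrm{reg}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[$\Cs$-algebraic intertwiners for reductive groups]{$\Cs$-algebraic intertwiners for parabolic induction: case of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We normalise the standard intertwining integrals on the Hilbert modules of parabolic induction, for all real reductive groups and all parabolic subgroups. The resulting unitaries satisfy the cocycle relations. The normalising functions are explicit, absolutely convergent integrals of characters of the Levi component. They are real analytic for minimal parabolic subgroups, and in general at most as singular as the inverse square root of the Weyl discriminant. This is optimal: for a pair of parabolic subgroups of $\GL(6,\R)$, no normalising function is locally square-integrable. The appendix treats $p$-adic groups.
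\end{abstract}

\maketitle

\section{Introduction: the normalisation problem for Hilbert modules}

Let $P=LN$ be a parabolic subgroup of a reductive group $G$. The representations induced from the tempered dual of $L$ are the fibres of a single Hilbert $\Csr(L)$-module $\E(G/N)$, introduced by P.~Clare \cite{Cl13}. On each fibre, the theory of A.~W.~Knapp and E.~M.~Stein \cite{KS} turns the standard intertwining integral into a unitary operator, by meromorphic continuation and division by a scalar. On the module, the standard integral $\I$ converges on a dense subspace but is not bounded. The normalisation problem asks for a unitary $\U$ of Hilbert modules such that $\I\circ\U$ is the convolution by a function $\gamma$ on $L$.

Clare posed this problem, with $\gamma$ continuous, and solved it for $\SL(2)$ by a Fourier transform \cite[Theorem 3.2]{Cl15}. In \cite{Cl14} he treated the parabolic subgroups of type $(n,1)$ in $\SL(n+1)$, with the variant requirement that $\U$ be the composite of $\I$ and a convolution. In \cite{Cl17} these are listed as the only solved cases, and normalising distributions for other groups are described as conjectural. For general real groups, Clare, T.~Crisp and N.~Higson \cite[Theorem 6.1]{CCH} derived from Knapp-Stein theory unitaries between the modules induced from discrete series. That result does not provide a function $\gamma$.

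Our main result, Theorem~\ref{main}, solves both versions of the problem for every real reductive group and every pair of distinct parabolic subgroups with a common Levi component $L$. The function $\gamma$ is explicit, real analytic on the regular set, and satisfies
\[|\gamma(l)|\leq C\,|D(l)|^{-1/2}\,(1+|H(l)|)^d,\]
where $D$ is the Weyl discriminant of $L$ and $H$ the logarithm of the split central component. For minimal parabolic subgroups, $\gamma$ is real analytic on all of $L$. The requirements of \cite{Cl15} are therefore met for the principal series of any real reductive group and any non-trivial Weyl element (Corollary~\ref{weyl}).

One would like $\gamma$ to be continuous for every parabolic subgroup. Theorem~\ref{obstruction} shows that this is impossible, and that the exponent $\frac12$ cannot be lowered, for normalisations that apply to all test functions and send them to Harish-Chandra's Schwartz space, as the Fourier transform of the plane does.

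We start from the normalised operators of J.~Arthur \cite{Ar89}. That they assemble into unitaries of Hilbert modules is a fairly direct consequence of known harmonic analysis, but the corresponding $\gamma$ is in general only a distribution. The main new ingredient is a cubic phase, compatible with the cocycle relations, which gives the normalising factors Gaussian decay off the unitary axis. The mechanism is the classical one that makes Airy's integral an entire function.

Section~\ref{UPS} collects the results we use and gives a spectral description of a dense space of functions in $\E(G/N)$. In Section~\ref{Int} we define normalisation (Paragraph~\ref{principle}), prove the main theorem (Paragraph~\ref{mainsect}) and establish its sharpness (Paragraph~\ref{obssect}). The appendix constructs normalisations for all reductive groups over finite extensions of $\mathbb{Q}_p$.

\section{Universal principal series}\label{UPS}

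\subsection{Notations}

Except in the appendix, $G$ is the group of real points of a connected reductive group over $\R$. This includes complex groups. We fix a Cartan involution with fixed group $K$, and a compatible invariant form on the Lie algebra. The form induced on linear functionals is written $(\cdot,\cdot)$ and is always extended \emph{bilinearly} over $\C$.

Let $L$ be a Levi subgroup stable under the Cartan involution, $K_L=K\cap L$, $\fa_L$ the Lie algebra of its split centre and $H:L\to\fa_L$ the usual homomorphism. The letters $P$, $P'$, $Q$ denote parabolic subgroups with Levi component $L$. We write $P=LN_P$, denote by $\bar N_P$ the opposite nilradical and by $\delta_P=e^{2\rho_P\circ H}$ the modular character, and set $H_P(kln)=H(l)$ for $k\in K$, $l\in L$, $n\in N_P$. Haar measures on unipotent groups are chosen as in \cite{Ar89}, and $G/N_P$ carries the measure $\delta_P(l)\,dk\,dl$.

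On $L$ we use the Weyl discriminant $D$, the regular set $L_\reg$, Harish-Chandra's function $\Xi$ and his Schwartz algebra $\HC(L)$, which embeds continuously in $\Csr(L)$. The positive constants $C$, $c$, $d$ may change from line to line.

\begin{notation}
When a pair $P\neq Q$ is under consideration, we put
\[V=N_P\cap\bar N_Q\qquad\text{and}\qquad\eta=\rho_Q-\rho_P.\]
Then $(\eta,\alpha)>0$ for each root $\alpha$ in $\fn_Q\cap\bar\fn_P$, because $(\rho_Q,\alpha)>0>(\rho_P,\alpha)$.
\end{notation}

\subsection{Structural facts}

Let $v_P$ be a unit vector spanning the top exterior power of $\fn_P$, so that $\|\Ad(g)v_P\|=e^{2\rho_P(H_P(g))}$. For $l\in L$ and $n\in N_Q$, the vector $\Ad(ln)v_P$ is the sum of $\Ad(l)v_P$ and of vectors in other $\fa_L$-weight spaces, which are orthogonal to it. Hence $\rho_P(H_Q(g))\leq\rho_P(H_P(g))$ for all $g\in G$. The same holds with $P$ and $Q$ exchanged. As $H_P$ vanishes on $V$, we get
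\begin{equation}\label{pos}
0\leq\rho_Q(H_Q(n))\leq\eta(H_Q(n))\qquad(n\in V).
\end{equation}

We need two convergence theorems of Harish-Chandra (\cite{HC66}; see also \cite{Wall}). First, $\int_L|\varphi|\,|D|^{-1/2}(1+|H|)^d$ is a continuous seminorm of $\varphi\in\HC(L)$ for every $d$. Secondly, the function
\begin{equation}\label{weight}
W_d(kln)=\delta_Q(l)^{-1/2}\,\Xi(l)\,(1+|\rho_Q(H(l))|)^{-d}\qquad(k\in K,\ l\in L,\ n\in N_Q)
\end{equation}
is integrable on $\bar N_Q$ for large $d$. It is then integrable on $V$ too. Indeed $\bar N_Q=(\bar N_P\cap\bar N_Q)V$ as measure spaces, and $W_d(g)\leq CW_d(g'g)$ when $g'$ stays in a compact set.

\subsection{\texorpdfstring{Tempered representations of $L$}{Tempered representations of L}}

Let $X$ be the set of triples $x=(S,\sigma,\nu)$, where $S=MAN_S$ is a cuspidal parabolic subgroup of $L$ containing a fixed maximal split torus, $\sigma$ is a class of discrete series of $M$ and $\nu\in i\fa^*$. It is a countable disjoint union of vector spaces. The representation $\pi_x=\Ind_S^L(\sigma\otimes e^\nu)$ is realised in the compact picture, on a space $\Hs_x$ independent of $\nu$, and $\Theta_x$ is its character. If $\Lambda_\sigma$ is the infinitesimal character of $\sigma$, we set
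\[|x|^2=|\Lambda_\sigma|^2+|\nu|^2.\]
For $\lambda\in\fa_{L,\C}^*$ we write $x+\lambda=(S,\sigma,\nu+\lambda)$, so that $\pi_{x+\lambda}=\pi_x\otimes e^{\lambda\circ H}$. A function on $X$ is \emph{invariant} if it depends only on the $K_L$-conjugacy class of $(MA,\sigma,\nu)$. We denote by $\Delta_K$ and $\Delta_{K_L}$ the operators $1+{}$(positive Laplacian) of these groups, and by $\partial$ any differential operator in $\nu$ with constant coefficients. The following results are classical.

\begin{enumerate}[(T1)]
\item \emph{Plancherel formula} \cite{HC76}. For $\varphi\in\HC(L)$, one has $\varphi(1)=\int_X\tr\pi_x(\varphi)\,d\mu(x)$. The measure $\mu$ has a smooth density, is invariant under translations by $i\fa_L^*$, and $(1+|x|)^{-d}$ is integrable for large $d$. The sets $\{|x|\leq C\}$ are compact.

\item \emph{Disjointness and irreducibility} \cite[Ch.~XIV]{Kn}. If there is a non-zero intertwiner $\pi_x\to\pi_y$, the data of $x$ and $y$ are $K_L$-conjugate. The representation $\Ind_P^G\pi_x$ is irreducible for $x$ in a dense subset of $X$.

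\item \emph{Image of the Schwartz algebra} (\cite{Ar75}; see \cite[\S2.6]{BP}). The map $\varphi\mapsto(\pi_x(\varphi))_x$ is a topological isomorphism from $\HC(L)$ onto the space of smooth families of operators $F(x)$ on $\Hs_x$ for which all the seminorms $\sup_x(1+|x|)^d\|\Delta_{K_L}^d\,\partial F(x)\,\Delta_{K_L}^d\|$ are finite, and such that $BF(x)=F(y)B$ for every intertwiner $B:\pi_x\to\pi_y$.

\item \emph{Characters.} The functions $|D|^{1/2}\Theta_x$ are bounded on $L_\reg$, uniformly in $x$. Each regular point of a Cartan subgroup has a complex neighbourhood to which their restrictions to that subgroup all extend holomorphically, with a bound $Ce^{C|x|}$.
\end{enumerate}

The last statement is read off from Harish-Chandra's formula for discrete series characters \cite{HC65} and the formula for induced characters \cite[Ch.~X]{Kn}. On a Cartan subgroup, the numerator of $\Theta_x$ is locally a sum of a bounded number of exponentials of modulus at most $1$, whose coefficients depend on $\sigma$ only through the chamber of its parameter and bounded central factors.

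\subsection{\texorpdfstring{The Hilbert modules $\E_P$}{The Hilbert modules}}

\subsubsection{Construction}

For a function $f$ on $G/N_P$ and $g\in G$, let $f_g$ be the function $l\mapsto\delta_P(l)^{1/2}f(gl)$ on $L$. The right convolution by a function $\varphi$ on $L$ and the inner product of \cite{Cl13} are
\begin{equation}\label{module}
(f.\varphi)(g)=\int_Lf_g(l^{-1})\varphi(l)\,dl=(f_g*\varphi)(1),\qquad\scal{f}{h}=\int_Kf_k^**h_k\,dk.
\end{equation}
The completion of $C_c^\infty(G/N_P)$ is a Hilbert $\Csr(L)$-module $\E_P=\E(G/N_P)$, on which left translations define an action of $\Csr(G)$; see \cite[\S4]{CCH}.

Let $\HC_P$ be the Fr\'echet space of functions $f$ on $G/N_P$ such that $k\mapsto f_k$ belongs to $C^\infty(K,\HC(L))$. This is the Harish-Chandra Schwartz space of $G/N_P$ (compare \cite[\S4]{CH}). It is stable under $G$ and contains $C_c^\infty(G/N_P)$ densely. By \eqref{module}, it embeds continuously and densely in $\E_P$.

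\subsubsection{\texorpdfstring{Characterisation of functions in $\HC_P$}{Characterisation of Schwartz functions}}

We realise $\Ind_P^G\pi_x$ on the space $L^2(K,\Hs_x)^{K_L}$, which does not depend on $P$. If $F$ is an operator from $\Hs_x$ to the smooth vectors of this space, $F|_k$ denotes the operator $v\mapsto(Fv)(k)$ on $\Hs_x$. For $f\in\HC_P$, we define $\hat f(x)$ by
\[\hat f(x)|_k=\pi_x(f_k).\]
In the induced picture, $\hat f(x)v$ is the function $g\mapsto\pi_x(f_g)v$. From \eqref{module},
\begin{equation}\label{fibre}
\begin{gathered}
\hat f(x)^*\hat h(x)=\pi_x(\scal{f}{h}),\qquad\widehat{f.\varphi}(x)=\hat f(x)\pi_x(\varphi),\\
\widehat{g.f}(x)=(\Ind_P^G\pi_x)(g)\hat f(x).
\end{gathered}
\end{equation}
In particular $\hat f$ is defined for all $f\in\E_P$ and is norm continuous on $X$. For each $x$, the vectors $\hat f(x)v$ span a dense subspace of the induced representation \cite{Cl13}.

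\begin{proposition}\label{PW}
The map $f\mapsto\hat f$ is a topological isomorphism from $\HC_P$ onto the space of smooth families $F(x):\Hs_x\to L^2(K,\Hs_x)^{K_L}$ such that:
\begin{enumerate}[(a)]
\item all the seminorms $\sup_x(1+|x|)^d\|\Delta_K^d\,\partial F(x)\,\Delta_{K_L}^d\|$ are finite;
\item $(\Ind B)F(x)=F(y)B$ for every intertwiner $B:\pi_x\to\pi_y$.
\end{enumerate}
The $K\times K_L$-finite functions $f$ such that $\hat f$ has compact support are dense in $\HC_P$.
\end{proposition}

\begin{proof}
The space $\HC_P$ identifies with that of smooth maps $k\mapsto f_k\in\HC(L)$ such that $f_{km}(l)=f_k(ml)$ for $m\in K_L$. By (T3), these correspond to the smooth maps $k\mapsto(F(x)|_k)_x$ from $K$ to the space described there, such that $F(x)|_{km}=\pi_x(m)^{-1}F(x)|_k$. This relation expresses left multiplication by $\Delta_{K_L}$ as a derivative in $k$. The Sobolev inequalities for Hilbert space valued functions on $K$ then show that the seminorms of such maps are equivalent to those in (a). Condition (b) is the intertwining condition of (T3) at each $k$.

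For the last assertion, take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$. The functions $\chi(|x|^2/j)$ are invariant, so multiplication by them preserves (b), by (T2). Moreover $\chi(|x|^2/j)F(x)$ tends to $F(x)$ for the seminorms (a) as $j\to\infty$. It remains to apply the Peter-Weyl theorem to $K\times K_L$.
\end{proof}

\section{Intertwining operators}\label{Int}

\subsection{Standard intertwining integrals}

For $P\neq Q$ and $h\in\HC_Q$, the standard integral is the function on $G/N_P$ given by
\[\I_{P|Q}h(g)=\int_Vh(gn)\,dn.\]
Since $\sup|h|/W_d$ is a continuous seminorm on $\HC_Q$, the integral converges absolutely and, for fixed $g$, depends continuously on $h$.

For $t>0$, the same integral converges on the smooth vectors of $\Ind_Q^G\pi_{x+t\eta}$ and defines the Knapp-Stein operator $J_{P|Q}(x+t\eta)$. By induction in stages, it is the operator attached to $\sigma$ and the parabolic subgroups $SN_Q$ and $SN_P$, and it is meromorphic in $\nu$. Following Langlands, Arthur \cite[Theorem 2.1 and \S3]{Ar89} factors it as
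\[J_{P|Q}(x)=r_{P|Q}(x)\,R_{P|Q}(x),\]
with $R_{P|P}=1$ and the following properties.

\begin{enumerate}[(A1)]
\item On each $K$-type, $R_{Q|P}$ is holomorphic near $X$. For $x\in X$, it is a unitary intertwiner from $\Ind_P^G\pi_x$ to $\Ind_Q^G\pi_x$. One has $R_{P'|Q}R_{Q|P}=R_{P'|P}$, and the factorisation is compatible with conjugation of all the data by Weyl elements.

\item For each $\partial$ there are $C$ and $d$ such that $\|\partial R_{Q|P}(x)\,\Delta_K^{-d}\|\leq C(1+|x|)^d$ on $X$ (\cite[Lemma 2.1]{Ar94}; see also \cite[\S2.4]{BP}).

\item Up to a positive constant, $r_{P|Q}(x)$ is the quotient $L(0,\pi_x,\varrho)/L(1,\pi_x,\varrho)$ of local factors, where $\varrho$ is the part of the adjoint representation of the $L$-group whose weights are the coroots of $\fn_Q\cap\bar\fn_P$. Thus $r_{P|Q}$ is invariant and
\[r_{P|Q}(x)=c\prod_\alpha b\bigl(\nu(\alpha^\vee)+a_\alpha(\sigma)\bigr),\qquad b(z)=\frac{\Gamma\left(\frac z2\right)}{\Gamma\left(\frac{z+1}2\right)}.\]
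Here $\alpha$ runs over the roots in $(\fn_Q\cap\bar\fn_P)_\C$ of a maximally compact Cartan subgroup of $MA$. One has $a_\alpha(\sigma)\in\{0,1\}$ for a real root, and the two values for a pair of conjugate complex roots are $|\Lambda_\sigma(\alpha^\vee)|$ and $|\Lambda_\sigma(\alpha^\vee)|+1$.
\end{enumerate}

The formula $\sqrt\pi\,b(z)=2\int_0^1y^{z-1}(1-y^2)^{-1/2}dy$ shows that $|b(z)|\leq b(t)$ if $\re z\geq t>0$. Moreover,
\begin{equation}\label{b}
b(z)b(z+1)=\frac2z\qquad\text{and}\qquad b(z)=\frac{z+1}{z}\,b(z+2).
\end{equation}
For $x\in X$ and $t>0$ in a bounded interval, it follows that
\begin{equation}\label{rbound}
|r_{P|Q}(x+t\eta)|\leq Ct^{-\dim V}\qquad\text{and}\qquad\left|\frac{r_{P|Q}(x+t\eta)}{r_{P|Q}(x)}\right|\leq C(1+|x|)^d.
\end{equation}
For the second bound, write
\[\frac{b(z+t)}{b(z)}=\frac{z}{z+t}\cdot\frac{z+t+1}{2}\,b(z+1)\,b(z+t+2)\]
and note that $|z|\leq|z+t|$ when $\re z\geq0$. The first identity in \eqref{b} also shows that $1/r_{P|Q}$ is holomorphic and polynomially bounded on a tube of fixed width around $X$. By Cauchy's estimates, all its derivatives are polynomially bounded on $X$.

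The first bound in \eqref{rbound} remains true, uniformly, for directions close to $\eta$. By the theorem on boundary values of holomorphic functions \cite[Theorem 3.1.15]{Ho}, $r_{P|Q}(\cdot+t\eta)$ converges as a distribution on $X$ when $t\to0^+$. The Banach-Steinhaus theorem then gives
\begin{equation}\label{bv}
\psi_t\to0\ \text{in }C_c^\infty(X)\quad\Longrightarrow\quad\int_Xr_{P|Q}(x+t\eta)\psi_t(x)\,d\mu(x)\to0\qquad(t\to0^+).
\end{equation}

\subsection{\texorpdfstring{$\Cs$-algebraic normalisation: definition}{C*-algebraic normalisation: definition}}\label{principle}

\begin{definition}\label{def}
Let $P\neq Q$. A map $\U:\E_P\to\E_Q$ \emph{normalises} $\I_{P|Q}$, with \emph{normalising function} $\gamma\in L^1_{\mathrm{loc}}(L)$, if:
\begin{enumerate}[(i)]
\item $\U$ is $\Csr(L)$-linear, preserves inner products and commutes with $\Csr(G)$;
\item for every $f\in C_c^\infty(G/N_P)$, one has $\U f\in\HC_Q$ and $\I_{P|Q}\,\U f=f.\gamma$.
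\end{enumerate}
\end{definition}

This is \cite[Definition 3.1]{Cl15}, written for pairs of parabolic subgroups, with two changes. We specify the dense subspace, and we treat the continuity of $\gamma$ as a separate question. The Fourier transforms on $F^2$ used there for $F=\R$ and $\C$ satisfy (ii), since rapidly decreasing functions on $F^2$ belong to the Harish-Chandra Schwartz space of $F^2\setminus\{0\}$.

The operators $R_{Q|P}$ alone do not lead to a function $\gamma$. For adjacent Borel subgroups of $\SL(3,\R)$, for instance, $r_{P|Q}$ is the Fourier transform of a distribution carried by a one-dimensional subtorus of $L$. We shall correct them by the phase
\begin{equation}\label{phase}
e_{Q|P}(x)=\exp\Bigl((\nu,\rho_P-\rho_Q)\bigl(|\Lambda_\sigma|^2-(\nu,\nu)\bigr)\Bigr).
\end{equation}
This function is entire in $\nu$. On $X$ it is invariant, has modulus $1$, and all its derivatives are polynomially bounded. It satisfies $e_{P'|Q}\,e_{Q|P}=e_{P'|P}$ and is unchanged when $x$, $P$, $Q$ are conjugated by the same element of the normaliser $N_K(L)$. Finally, substituting $\nu+t\eta$ for $\nu\in i\fa^*$ gives, for $t\in\R$,
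\begin{equation}\label{gauss}
|e_{Q|P}(x+t\eta)|=\exp\bigl(-t|\eta|^2|x|^2-2t|(\nu,\eta)|^2+t^3|\eta|^4\bigr).
\end{equation}

\subsection{Main result}\label{mainsect}

For $w\in N_K(L)$, we write ${}^wP=wPw^{-1}$ and $T_wf(g)=f(gw)$. Thus $T_w$ maps $\HC_P$ to $\HC_{{}^wP}$, and it extends to a unitary $\E_P\to\E_{{}^wP}$ twisted by the automorphism of $L$ defined by $w$.

\begin{theorem}\label{main}
Let $G$ be a real reductive group and $L$ a Levi subgroup. For all parabolic subgroups $P$, $Q$ with Levi component $L$, the formula
\begin{equation}\label{defU}
\widehat{\U_{Q|P}f}(x)=e_{Q|P}(x)\,R_{Q|P}(x)\,\hat f(x)
\end{equation}
defines an isomorphism $\HC_P\to\HC_Q$, which extends to a unitary $\U_{Q|P}:\E_P\to\E_Q$ commuting with $\Csr(G)$. These operators have the following properties, where $P\neq Q$ in \textup{(2)--(4)} and $m=r_{P|Q}\,e_{Q|P}$.
\begin{enumerate}[(1)]
\item $\U_{P'|Q}\,\U_{Q|P}=\U_{P'|P}$, and $T_w\,\U_{Q|P}=\U_{{}^wQ|{}^wP}\,T_w$ for $w\in N_K(L)$.

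\item $\U_{Q|P}$ normalises $\I_{P|Q}$, with normalising function
\begin{equation}\label{gamma}
\gamma(l)=\int_Xm(x+\eta)\,\Theta_{x+\eta}(l^{-1})\,d\mu(x)\qquad(l\in L_\reg).
\end{equation}
The identity $\I_{P|Q}\,\U_{Q|P}f=f.\gamma$ holds for all $f\in\HC_P$, and all the integrals involved converge absolutely.

\item $\gamma$ is a class function, real analytic on $L_\reg$, and $|\gamma|\leq C|D|^{-1/2}(1+|H|)^d$. If $P$ is minimal, then $\gamma$ is real analytic on $L$ and $|\gamma|\leq C(1+|H|)^d$.

\item For all $h\in\HC_Q$, one has $h.\kappa\in\HC_Q$ and $\U_{P|Q}h=\I_{P|Q}(h.\kappa)$, where
\[\kappa(l)=\int_Xm(x-t\eta)^{-1}\,\Theta_{x-t\eta}(l^{-1})\,d\mu(x)\]
for any small $t>0$. The function $\kappa$ also has the properties listed in \textup{(3)}.
\end{enumerate}
\end{theorem}

Point (4) is normalisation in the sense of \cite[Definition 3.2]{Cl14} and \cite{Cl17}. We first study the integrals defining $\gamma$ and $\kappa$.

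\begin{lemma}\label{packet}
Let $\lambda\in\fa_L^*$ be non-zero and $t_0>0$. Assume that $p(x+z\lambda)$ is continuous in $(x,z)$ and holomorphic in $z$ for $x\in X$ and $0<\re z<t_0$, and that
\[|p(x+t\lambda)|\leq Ct^{-d}(1+|x|)^de^{-ct|x|^2}\qquad(0<t<t_0).\]
Then $\check p(l)=\int_Xp(x+t\lambda)\Theta_{x+t\lambda}(l^{-1})\,d\mu(x)$ converges absolutely on $L_\reg$, does not depend on $t\in(0,t_0)$, and has the properties in Theorem~\ref{main}\,\textup{(3)}. For $\varphi\in\HC(L)$, the integral $(\varphi*\check p)(1)$ converges absolutely, is continuous in $\varphi$, and
\begin{equation}\label{limit}
(\varphi*\check p)(1)=\lim_{t\to0^+}\int_Xp(x+t\lambda)\tr\pi_x(\varphi)\,d\mu(x).
\end{equation}
\end{lemma}

\begin{proof}
By (T1), $\int_X|p(x+t\lambda)|\,d\mu(x)\leq Ct^{-d}$ for some larger $d$. Since
\[\Theta_{x+z\lambda}(l^{-1})=e^{-z\lambda(H(l))}\Theta_x(l^{-1}),\]
absolute convergence follows from (T4). The measure $\mu$ disintegrates into Lebesgue measures on the lines $x+i\R\lambda$. Along each of them the integrand is holomorphic with Gaussian decay, so Cauchy's theorem gives the independence of $t$. We obtain
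\begin{equation}\label{tbound}
|D(l)|^{1/2}\,|\check p(l)|\leq Ct^{-d}e^{-t\lambda(H(l))}\qquad(0<t<t_0),
\end{equation}
and the choice $t=t_0/(2+|\lambda(H(l))|)$ yields the required bound. The Gaussian factor dominates $e^{C|x|}$. By (T4), the class function $\check p$ is therefore real analytic on the regular part of each Cartan subgroup, hence on $L_\reg$.

If $P$ is minimal, then $L=MA$ with $M$ compact, and $\pi_x=\sigma\otimes e^\nu$ has dimension at most $C(1+|x|)^d$. This bounds $\Theta_x$ on $L$. Also $|\tr(\pi_x(l)e^{d\pi_x(Z)})|\leq Ce^{C|x|}$ for $Z$ in the unit ball of $\mathfrak{l}_\C$. The preceding argument then applies on all of $L$, without the factor $|D|^{1/2}$.

The bound on $\check p$ gives the convergence and continuity of $(\varphi*\check p)(1)$. By Fubini's theorem, the integral on the right of \eqref{limit} equals
\[\int_L\varphi(l^{-1})\,e^{t\lambda(H(l))}\,\check p(l)\,dl.\]
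For $t\leq t_0/2$ we have $e^{t\lambda\circ H}|\check p|\leq|\check p|+e^{(t_0/2)\lambda\circ H}|\check p|$, and the last term is at most $C|D|^{-1/2}$ by \eqref{tbound}. Dominated convergence gives \eqref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Construction.} Let $f\in\HC_P$. We check that the right-hand side of \eqref{defU} satisfies the conditions of Proposition~\ref{PW}. Condition (a), with continuous dependence on $f$, follows from (A2), since $R_{Q|P}(x)$ commutes with $K$ and the derivatives of $e_{Q|P}$ are polynomially bounded.

For (b), let $B:\pi_x\to\pi_y$ be a non-zero intertwiner. It also intertwines $\pi_{x+\lambda}$ and $\pi_{y+\lambda}$ for $\lambda\in\fa^*_{L,\C}$, so
\[(\Ind B)\,J_{Q|P}(x+\lambda)=J_{Q|P}(y+\lambda)\,(\Ind B)\]
where the integrals converge. By (T2) and (A3), $r_{Q|P}(x+\lambda)=r_{Q|P}(y+\lambda)$. The same relation therefore holds for $R_{Q|P}$, and it persists at $\lambda=0$ by analytic continuation. As $e_{Q|P}$ is invariant, (b) follows.

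Thus \eqref{defU} defines a continuous map $\HC_P\to\HC_Q$. The relations (1) hold because both $R_{Q|P}$ and $e_{Q|P}$ satisfy the cocycle identity and are compatible with conjugation. In particular $\U_{P|Q}$ is the inverse of $\U_{Q|P}$. By \eqref{fibre} and (A1), $\U_{Q|P}$ preserves inner products and commutes with both actions. It therefore extends to a unitary $\E_P\to\E_Q$ commuting with $\Csr(G)$.

\smallskip
\emph{Proof of (2) and (3).} By \eqref{rbound} and \eqref{gauss}, Lemma~\ref{packet} applies with $p=m$, $\lambda=\eta$ and $t_0=2$. This gives (3). Both sides of the identity in (2) commute with $G$, so it is enough to prove that
\begin{equation}\label{goal}
(\I_{P|Q}\,\U_{Q|P}f)(1)=(f_1*\gamma)(1).
\end{equation}
Both sides of \eqref{goal} are continuous in $f\in\HC_P$. By Proposition~\ref{PW}, we may assume that $f$ is $K\times K_L$-finite and that $\hat f$ has compact support. The same is then true of $h=\U_{Q|P}f$.

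By (T1), $h(g)=\int_X\tr\pi_x(h_g)\,d\mu(x)$. If $g=kln$ with $n\in N_Q$, then
\[\tr\pi_x(h_g)=\delta_Q(l)^{-1/2}\tr\bigl(\pi_x(l)^{-1}\pi_x(h_k)\bigr).\]
The operators $\pi_x(h_k)$ are uniformly bounded and involve a fixed finite set of $K_L$-types. By the estimate for tempered matrix coefficients \cite{CHH}, this trace is $O(\delta_Q(l)^{-1/2}\Xi(l))$, uniformly in $x$. In view of \eqref{pos}, for each $t>0$ the function $n\mapsto e^{-t\eta(H_Q(n))}\tr\pi_x(h_n)$ is bounded on $V$ by a multiple of $W_d$.

For $v\in\Hs_x$, the function $g\mapsto e^{-t\eta(H_Q(g))}\pi_x(h_g)v$ is the vector of $\Ind_Q^G\pi_{x+t\eta}$ whose restriction to $K$ is $\hat h(x)v$. Fubini's theorem therefore gives, for small $t>0$,
\begin{align*}
\int_Vh(n)\,e^{-t\eta(H_Q(n))}\,dn&=\int_X\tr\Bigl(\bigl(J_{P|Q}(x+t\eta)\hat h(x)\bigr)\big|_1\Bigr)\,d\mu(x)\\
&=\int_Xr_{P|Q}(x+t\eta)\,\psi_t(x)\,d\mu(x),
\end{align*}
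where $\psi_t(x)=\tr\bigl((R_{P|Q}(x+t\eta)\hat h(x))|_1\bigr)$. By \eqref{pos} and dominated convergence, the left-hand side tends to $\I_{P|Q}h(1)$ as $t\to0^+$. On the other hand, \eqref{limit} reads
\[(f_1*\gamma)(1)=\lim_{t\to0^+}\int_Xr_{P|Q}(x+t\eta)\,\psi'_t(x)\,d\mu(x),\]
where $\psi'_t(x)=e_{Q|P}(x+t\eta)\tr\pi_x(f_1)$. The functions $\psi_t(x)$ and $\psi'_t(x)$ are smooth in $(t,x)$ for $t$ near $0$, and are supported in a fixed compact subset of $X$. They agree at $t=0$, because $R_{P|Q}(x)\hat h(x)=e_{Q|P}(x)\hat f(x)$. Applying \eqref{bv} to $\psi_t-\psi'_t$ proves \eqref{goal}.

\smallskip
\emph{Proof of (4).} On $X$, the function $1/m$ is smooth and invariant, with polynomially bounded derivatives. By Proposition~\ref{PW}, there is $h'\in\HC_Q$ with $\widehat{h'}=\hat h/m$. By \eqref{gauss} and the bound for $1/r_{P|Q}$ on a tube, Lemma~\ref{packet} applies with $p=1/m$, $\lambda=-\eta$ and $t_0$ small. Hence $\kappa$ has the stated properties, and \eqref{limit}, dominated convergence and (T1) give
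\[(h.\kappa)(g)=\int_Xm(x)^{-1}\tr\pi_x(h_g)\,d\mu(x)=h'(g).\]
Now apply (2) to $f=\U_{P|Q}h'$ and use \eqref{limit}:
\[\I_{P|Q}h'(g)=\lim_{t\to0^+}\int_X\frac{m(x+t\eta)}{m(x)}\,\tr\pi_x\bigl((\U_{P|Q}h)_g\bigr)\,d\mu(x).\]
The quotient tends to $1$ almost everywhere. It is polynomially bounded, uniformly for $t\leq1$, by \eqref{rbound} and \eqref{gauss}. By (T1), the limit is $\U_{P|Q}h(g)$.
\end{proof}

We return to the formulation of \cite{Cl15}. For $w\in N_K(L)$, let $\E_P^w$ be the module $\E_P$ with its action and inner product twisted by $\varphi\mapsto\varphi(w\,\cdot\,w^{-1})$, and let
\[\I_wf(g)=\int_{\bar N_P\cap w^{-1}N_Pw}f(gw\bar n)\,d\bar n.\]

\begin{corollary}\label{weyl}
The operators $\U_w=T_w^{-1}\,\U_{{}^wP|P}$ are unitaries $\E_P^w\to\E_P$ that commute with $\Csr(G)$, preserve $\HC_P$ and satisfy $\U_{w'}\U_w=\U_{ww'}$. If $P$ is minimal and $w\notin L$, then $\I_w\circ\U_w$ acts on $\HC_P$ by right convolution with a real analytic function on $L$. In particular, $\U_w$ then normalises $\I_w$ in the sense of \cite[Definition 3.1]{Cl15}.
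\end{corollary}

\begin{proof}
Since $T_wT_{w'}=T_{ww'}$, the product rule follows from Theorem~\ref{main}\,(1). Since $\I_w=\I_{P|{}^wP}\,T_w$, the rest follows from (2) and (3) with $Q={}^wP$.
\end{proof}

\subsection{An obstruction to continuity}\label{obssect}

We first describe all candidates for a normalisation. The next lemma is a form of the generic irreducibility theorem of \cite{Cl13}.

\begin{lemma}\label{unique}
If $\U:\E_P\to\E_Q$ satisfies Definition~\ref{def}\,\textup{(i)}, there is a continuous function $u$ of modulus $1$ on $X$ such that $\widehat{\U f}=u\cdot\widehat{\U_{Q|P}f}$ for all $f\in\E_P$.
\end{lemma}

\begin{proof}
Let $T=\U_{P|Q}\,\U$. By \eqref{fibre}, the rule $\hat f(x)v\mapsto\widehat{Tf}(x)v$ defines an isometric self-intertwiner of $\Ind_P^G\pi_x$. By (T2), it is a scalar $u(x)$ for $x$ in a dense set. Near a given point of $X$, choose $f$ and $v$ such that $\hat f(x)v\neq0$. The quotient $\scal{\hat f(x)v}{\widehat{Tf}(x)v}/\|\hat f(x)v\|^2$ extends $u$ continuously there. The relations $|u|=1$ and $\widehat{Th}=u\hat h$, for $h\in\E_P$, then hold everywhere by continuity.
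\end{proof}

\begin{theorem}\label{obstruction}
Let $G=\GL(6,\R)$ and $L=\GL(2,\R)^3$. Let $Q$ and $P$ be the parabolic subgroups that are block upper triangular for the orderings $(1,2,3)$ and $(2,3,1)$ of the blocks, respectively. If $\U$ normalises $\I_{P|Q}$ with normalising function $\gamma'$, then $\gamma'$ is not locally square-integrable. In particular $\gamma'$ is not continuous, and $|D|^\theta\gamma'$ is not locally bounded for any $\theta<\frac12$.
\end{theorem}

\begin{proof}
\emph{The normalising factor.} Write $\pi_x=\bigotimes_{j=1}^3\tau_j\otimes|\det|^{is_j}$, with $s\in\R^3$ and $\tau_j$ trivial on positive scalars. Each $\tau_j$ is either a discrete series $\mathcal{D}_n$ of lowest weight $n+1$, with $n\geq1$, or is induced from $\mathrm{sgn}^{\epsilon}|\cdot|^{iy}\otimes\mathrm{sgn}^{\epsilon'}|\cdot|^{-iy}$, with $y\in\R$. We put $|\tau|=n$ or $|y|$ accordingly. Then $d\mu=ds\prod_jd\mu_0(\tau_j)$, where $\mu_0$ gives $\mathcal{D}_n$ a positive mass proportional to $n$ and has density $O(1+|y|)$ on the principal series.

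Suppose that $\tau_2=\mathcal{D}_1$ and $\tau_3=\mathcal{D}_2$, and write $\tau=\tau_1$ and $z_j=i(s_1-s_j)$. Here $\eta=(4,4,-2,-2,-2,-2)$, and (A3) is a product of two quotients of Rankin-Selberg factors:
\[r_{P|Q}(x+t\eta)=c\,\beta_1(\tau,z_2+6t)\,\beta_2(\tau,z_3+6t),\]
where
\[\beta_k(\tau,z)^{-1}=\begin{cases}\left(z+\frac{n+k}2\right)\bigl(z+\frac{|n-k|}2\bigr)&\text{if }\tau=\mathcal{D}_n,\\[3pt]\left(z+\frac k2+iy\right)\left(z+\frac k2-iy\right)&\text{on the principal series.}\end{cases}\]
The only pole of $\beta_k$ with $\re z\geq0$ is a simple one, at $\tau=\mathcal{D}_k$ and $z=0$. Hence, uniformly for $t>0$,
\begin{equation}\label{dom}
|z_2z_3\,r_{P|Q}(x+t\eta)|\leq C(1+|s|)^6(1+|\tau|)^{-4}.
\end{equation}
Note that $(1+|\tau|)^{-4}$ is $\mu_0$-integrable.

\smallskip
\emph{A spectral formula for $\gamma'$.} Every $\varphi\in C_c^\infty(L)$ is of the form $f_1$ with $f\in C_c^\infty(G/N_P)$. The function $f'=\U_{P|Q}\,\U f$ lies in $\HC_P$, and $\widehat{f'}=u\hat f$ by Lemma~\ref{unique}. By Theorem~\ref{main}, $f.\gamma'=\I_{P|Q}\,\U_{Q|P}f'=f'.\gamma$. Thus \eqref{limit} gives
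\begin{equation}\label{gammaprime}
(\varphi*\gamma')(1)=\lim_{t\to0^+}\int_Xm(x+t\eta)\,u(x)\tr\pi_x(\varphi)\,d\mu(x).
\end{equation}

For $k=1,2$, choose a pseudo-coefficient $\xi_k\in C_c^\infty(\SL(2,\R))$ \cite{CD}, so that the trace of $\xi_k$ in the restriction of $\tau$ is $1$ if $\tau=\mathcal{D}_k$ and $0$ otherwise. Let $\chi\in C_c^\infty(\R^3)$ and $\psi\in C_c^\infty(\SL(2,\R))$, and put $\tilde\chi(s)=\int\chi(a)e^{2i\,s\cdot a}\,da$. Let $\chi'$ be the second order derivative of $\chi$ such that $\widetilde{\chi'}=z_2z_3\,\tilde\chi$. We apply \eqref{gammaprime} to the function supported on the identity component of $L$ and given by
\[\varphi(e^{a_1}g_1,e^{a_2}g_2,e^{a_3}g_3)=\chi'(a)\,\psi(g_1)\,\xi_1(g_2)\,\xi_2(g_3)\qquad(g_j\in\SL(2,\R)).\]
Only $\tau_2=\mathcal{D}_1$ and $\tau_3=\mathcal{D}_2$ contribute. By \eqref{dom} and \eqref{gauss}, we may take the limit under the integral sign:
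\begin{equation}\label{F}
(\varphi*\gamma')(1)=\iint\tilde\chi(s)\,\Phi(\tau,s)\,\tr\tau(\psi)\,d\mu_0(\tau)\,ds,
\end{equation}
where
\[\Phi(\tau,s)=c\,\bigl(z_2\beta_1(\tau,z_2)\bigr)\bigl(z_3\beta_2(\tau,z_3)\bigr)\,e_{Q|P}(x)\,u(x).\]
This function extends continuously to all $(\tau,s)$ and obeys the bound \eqref{dom}.

\smallskip
\emph{Concentration near the unipotent cone.} Let $D_0(g)=(\tr g)^2-4$ on $\SL(2,\R)$, and let $\Omega_j$ be the set of hyperbolic elements within distance $1/j$ of the identity, for large $j$. The trace is a submersion at non-trivial unipotent elements, so $D_0^{-1/2}\notin L^2(\Omega_j)$. We can therefore choose $\psi_j\geq0$ in $C_c^\infty(\Omega_j)$ such that
\[\int\psi_j\,D_0^{-1/2}=\frac12\qquad\text{and}\qquad\|\psi_j\|_2\leq\frac1j.\]
At an element with eigenvalues $e^{\pm a}$, the character of $\tau$ is $2e^{-n|a|}D_0^{-1/2}$ for $\tau=\mathcal{D}_n$, and $2\cos(2ya)D_0^{-1/2}$ on the principal series. Hence $|\tr\tau(\psi_j)|\leq1$ and $\tr\tau(\psi_j)\to1$ for every $\tau$.

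Assume that $\gamma'$ is locally square-integrable, and take $\psi=\psi_j$ in \eqref{F}. The left-hand side tends to $0$ by the Cauchy-Schwarz inequality. By dominated convergence, the continuous function of polynomial growth
\[s\longmapsto\int\Phi(\tau,s)\,d\mu_0(\tau)\]
has integral zero against every $\tilde\chi$, so it vanishes identically. Now take $s_1=s_2\neq s_3$. Then $z_2\beta_1(\tau,z_2)$ equals $1$ for $\tau=\mathcal{D}_1$ and $0$ for every other $\tau$. The modulus of the integral is thus
\[c\,\mu_0(\{\mathcal{D}_1\})\,\frac{|z_3|}{\left|z_3+\frac12\right|\left|z_3+\frac32\right|}\neq0,\]
a contradiction. The last assertion of the theorem follows because $|D|^{-\theta}$ is locally square-integrable on $\GL(2,\R)^3$ for $\theta<\frac12$.
\end{proof}

The two parabolic subgroups in Theorem~\ref{obstruction} are conjugate under a cyclic permutation $w$ of the blocks, so the obstruction also applies to an integral $\I_w$. We have not determined all the non-minimal pairs that admit a continuous normalising function.

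By Lemma~\ref{unique}, the Fourier transforms of \cite{Cl15,Cl14} for real and complex special linear groups differ from our operators by a continuous phase on $X$. Their normalising functions are elementary, which we do not claim for \eqref{gamma}. Fourier transforms on $L^2(G/N)$ for Borel subgroups of split groups go back to I.~M.~Gelfand and M.~I.~Graev. They were extended to the spaces $G/[P,P]$ by A.~Braverman and D.~Kazhdan \cite{BK}, who already normalise by convolution, and to Borel subgroups of quasi-split $p$-adic groups by N.~Gurevich and Kazhdan \cite{GK}. A spectral construction of Fourier transforms from $\gamma$-factors, on the group itself, is given in \cite{Getz}.

\section{\texorpdfstring{Appendix: $p$-adic groups}{Appendix: p-adic groups}}

Let now $G$ be the group of points of a connected reductive group over a finite extension of $\mathbb{Q}_p$ with uniformiser $\varpi$, and $K$ a special maximal compact subgroup in good position relative to $L$. The modules $\E_P$ and Definition~\ref{def} make sense without change.

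\begin{theorem}\label{padic}
There are unitaries $\U_{Q|P}:\E_P\to\E_Q$ that map $\HC_P$ onto $\HC_Q$, satisfy the relations of Theorem~\ref{main}\,\textup{(1)}, and normalise $\I_{P|Q}$ whenever $P\neq Q$. The normalising function $\gamma$ is a class function, locally constant on $L_\reg$, and $|D|^{1/2}\gamma$ is locally bounded. If $P$ is minimal, $\gamma$ is locally constant on $L$.
\end{theorem}

\subsection{Harmonic analysis}

The space $X$ is now a countable union of compact tori $\Orb$, formed by the unitary unramified twists of discrete series of Levi subgroups of $L$. The Plancherel formula, disjointness, (T3) and the integrability of \eqref{weight} are proved in \cite{Wald}. In (T3), and hence in Proposition~\ref{PW}, the seminorm conditions are replaced by the requirement that the smooth family be supported on finitely many $\Orb$ and be invariant on both sides under compact open subgroups. The proof of \eqref{pos} gives the same inequalities up to additive constants, which is all that we use.

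Property (A1) holds by \cite[Theorem 2.1 and \S4]{Ar89}. The factor $r_{P|Q}$ is invariant. On each $\Orb$ it is a product, over roots $\alpha$ in $\fn_Q\cap\bar\fn_P$, of rational functions of variables $e^{-c_\alpha\nu(\alpha^\vee)}$, with $c_\alpha>0$, which have no pole for $\re\nu(\alpha^\vee)>0$. So \eqref{bv} holds, and
\begin{equation}\label{expbound}
|r_{P|Q}(x+t\eta)|\leq C_\Orb\,e^{c_\Orb t}\qquad(x\in\Orb,\ t\geq1).
\end{equation}

Finally, $|D|^{-1/2}$ is locally integrable, $\Theta_x$ is locally constant on $L_\reg$ and $|D|^{1/2}\Theta_x$ is locally bounded on $L$ \cite{HC99}. By the formula for induced characters \cite{vD}, the last two properties hold uniformly for $x\in\Orb$. If $P$ is minimal, the $\pi_x$ are finite dimensional and the $\Theta_x$ are locally constant on $L$, uniformly for $x\in\Orb$.

\subsection{Proof of Theorem~\ref{padic}}

For $P\neq Q$ and $t>0$, put
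\[\gamma_\Orb(l)=\int_\Orb r_{P|Q}(x+t\eta)\,\Theta_{x+t\eta}(l^{-1})\,d\mu(x).\]
This function has the regularity stated in the theorem. By the Cauchy-Riemann equations, the derivative of the integrand in $t$ is a multiple of its derivative along $i\eta$, whose integral over $\Orb$ vanishes. So $\gamma_\Orb$ does not depend on $t$. Letting $t\to\infty$ and using \eqref{expbound}, we find that
\begin{equation}\label{support}
\gamma_\Orb(l)=0\qquad\text{if }\eta(H(l))>c_\Orb.
\end{equation}

Identify $\fa_L$ with its dual by a rational inner product invariant under $N_G(L)$. For a suitable integer $k>0$, all the $k\rho_P$ are cocharacters of the split centre of $L$. Let $a_P$ be the value of $k\rho_P$ at $\varpi^{-1}$. Then $H(a_P)=c\rho_P$ for a fixed $c>0$, and $wa_Pw^{-1}=a_{{}^wP}$. There are finitely many pairs $P\neq Q$, and each $N_G(L)$-conjugacy class of components is finite. We can therefore choose integers $n(\Orb)$, constant on these classes, such that for every pair
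\[c_\Orb-c\,n(\Orb)\,|\eta|^2\longrightarrow-\infty\]
as $\Orb$ leaves every finite set. With $\omega_x$ the central character of $\pi_x$, we replace \eqref{phase} by
\[e_{Q|P}(x)=\omega_x(a_Pa_Q^{-1})^{n(\Orb)}\qquad(x\in\Orb).\]
This phase is smooth and invariant, satisfies the cocycle identity and is compatible with conjugation. As in the real case, \eqref{defU} defines unitaries that satisfy (1) and map $\HC_P$ onto $\HC_Q$. No growth estimate is needed here.

By \eqref{support}, the sum
\[\gamma(l)=\sum_\Orb\gamma_\Orb\bigl((a_Qa_P^{-1})^{n(\Orb)}\,l\bigr)\]
is finite on each compact subset of $L$. Hence $\gamma$ has the required regularity. Let $f\in C_c^\infty(G/N_P)$. Then $f$ is $K\times K_L$-finite, $\hat f$ has compact support, and for every $t>0$,
\[(f_1*\gamma)(1)=\int_Xr_{P|Q}(x+t\eta)\,\psi'_t(x)\,d\mu(x),\]
where $\psi'_t(x)=e_{Q|P}(x+t\eta)\tr\pi_{x+t\eta}(f_1)$. The computation of $\I_{P|Q}\,\U_{Q|P}f(1)$ in the proof of \eqref{goal} is unchanged, and again $\psi_0=\psi'_0$. By \eqref{bv}, the identity \eqref{goal} holds for $f$. By $G$-equivariance, $\I_{P|Q}\,\U_{Q|P}f=f.\gamma$.\qed

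\end{document}
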